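\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\head}[1]{\medskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{The order parameter and all local correlation functions\\ of the XYZ chain at a third of a period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the periodic XYZ chain of odd length on the line $J_xJ_y+J_yJ_z+J_zJ_x=0$.
This is the non-critical, elliptic counterpart of the point $\eta=2\pi/3$ of the six-vertex model.
As a function of the spectral parameters of the other sites, the ground state expectation value of any local operator obeys a simple equation for residues.
I solve this equation and obtain Pfaffians whose size does not depend on the length of the chain.
The infinite-length limit can then be taken rigorously on the whole ordered part of the line.
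The magnetization tends to $M=\sqrt{1+2J_xJ_y/J_z^2}$.
This proves a conjecture of Fendley and Hagendorf, and is the value given on this line by the formula that Baxter and Kelland conjectured in 1974.
Finally, I prove that every local correlation function of the infinite chain is either a rational function of the couplings or $M$ times such a function.
\end{abstract}

\head{1. The XYZ chain of odd length and the eight-vertex $R$-matrix}

Consider $L=2n+1$ spins on a ring, with the Hamiltonian
\begin{gather*}
H=-\frac12\sum_{j=1}^L\ \sum_{a=x,y,z}J_a\,\sigma^a_j\sigma^a_{j+1},\\
J_x=1+\zeta,\qquad J_y=1-\zeta,\qquad J_z=\tfrac12(\zeta^2-1),\qquad \zeta>3 .
\end{gather*}
Up to scale and a permutation of the axes, these are all the distinct nonzero couplings with positive sum and $\sum_a1/J_a=0$.
The endpoint $\zeta=3$ is the critical XXZ chain with $\Delta=-1/2$.

The special role of odd lengths on this line was noticed by Stroganov \cite{S1}.
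Hagendorf and Li\'enardy \cite{HL} proved that for $L\ge3$ and real $\zeta\neq0$ the lowest eigenvalue of $H$ is $-\frac L2\sum_aJ_a$, with multiplicity two.
They also proved that this plane is the dominant eigenspace of the transfer matrix of the corresponding eight-vertex model with positive weights.
Our results therefore also describe the arrows in one row of that model.

The operators $\Pi^a=\prod_j\sigma^a_j$ commute with $H$ and anticommute with each other.
So there is exactly one ground state with $\Pi^z=1$.
Write $\langle O\rangle_L$ for the expectation value in this state; for $L=1$ the state is $\uparrow$.

Throughout, $O$ is a product of Pauli and unit matrices on $m$ consecutive sites, which we take to be the last ones.
If $O$ anticommutes with $\Pi^z$, its expectation value is zero.
We exclude this case, and put $\alpha=0$ if $O$ commutes with $\Pi^y$ and $\alpha=1$ if it anticommutes.
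Our aim is to find $\lim_{L\to\infty}\langle O\rangle_L$.

For $\epsilon>0$ put
$$\pi\tau=3i\epsilon,\qquad \eta=\tfrac23\pi\tau=2i\epsilon .$$
Let $\theta,\theta_x,\theta_y,\theta_z$ denote the Jacobi functions $\theta_1,\theta_3,\theta_4,\theta_2$ with quasi-periods $\pi,\pi\tau$, and let
$$\xi_0(u)=\frac{\theta'(u)}{\theta(u)},\qquad
\xi_a(u)=\frac{\theta'(0)\,\theta_a(u)}{\theta_a(0)\,\theta(u)},\qquad
T(\epsilon)=\prod_{k\ge1}\tanh k\epsilon .$$
We need the following standard facts, where $\{a,b,c\}=\{x,y,z\}$.
\begin{itemize}
\item All four functions $\xi$ are odd and have residue $1$ at $u=0$. The $\xi_a$ have period $3\eta$. Both $\xi_0$ and $\xi_z$ have period $\pi$, while $\xi_0(u+\pi\tau)=\xi_0(u)-2i$ and $\xi_z(u+\pi\tau)=-\xi_z(u)$.
\item One has $\xi_a'=-\xi_b\xi_c$ and $\xi_a(2u)+\xi_b(2u)=\xi_a(u)\xi_b(u)/\xi_c(u)$. The functions $\xi_a^2-\xi_b^2$, $\xi_0'+\xi_z^2$ and $\xi_z(u)\xi_z(u+\pi/2)$ are constant.
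\item One has $\xi_z(u)=T(3\epsilon)^2\cot u\,\prod_{k\ge1}\cot(u+k\pi\tau)\cot(u-k\pi\tau)$, and
\begin{equation}\label{four}
\begin{split}
\xi_0(u)&=\cot u+2\sum_{k\ge1}(\coth3k\epsilon-1)\sin2ku,\\
\xi_z(u)&=\cot u+2\sum_{k\ge1}(\tanh3k\epsilon-1)\sin2ku .
\end{split}
\end{equation}
\end{itemize}

Put $j_a=\xi_a(\eta)$.
The duplication formula at $u=\eta$ gives $\sum_a1/j_a=0$.
The numbers $ij_x$ and $ij_z$ are positive and $ij_y$ is negative, so $j_a=\kappa J_a$ with some constant $\kappa$ and some $\zeta>1$.
The product formula gives
\begin{equation}\label{jz}
ij_z=T(3\epsilon)^3/T(\epsilon),\qquad \xi_z'(\pi/2)=-T(3\epsilon)^4 .
\end{equation}
Comparing poles shows that $\xi_z(u)+\xi_z(u+\eta)+\xi_z(u-\eta)$ is the function $\xi_z$ with $\epsilon$ replaced by $\epsilon/3$.
Differentiate it at $\pi/2$, using $\xi_z(u+\pi/2)=-T(3\epsilon)^4/\xi_z(u)$.
The result is $T(\epsilon)^4=T(3\epsilon)^4(1+2j_xj_y/j_z^2)$, that is,
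\begin{equation}\label{M}
M:=\frac{T(\epsilon)^2}{T(3\epsilon)^2}=\prod_{3\,\nmid\,k}\tanh^2k\epsilon
=\sqrt{1+\frac{2J_xJ_y}{J_z^2}}=\sqrt{\frac{\zeta^2-9}{\zeta^2-1}} .
\end{equation}
The product increases from $0$ to $1$, so $\epsilon\mapsto\zeta$ maps $(0,\infty)$ bijectively onto $(3,\infty)$.

Baxter's $R$-matrix \cite{B} with an arbitrary crossing parameter $\nu$ can be written as
$$\check R^\nu(u)=\frac{\theta(2\nu)}{2\,\theta(2\nu-u)}\,P\Bigl(\frac{\theta(u+\nu)}{\theta(\nu)}+\sum_a\frac{\theta_a(u+\nu)}{\theta_a(\nu)}\,\sigma^a\otimes\sigma^a\Bigr),$$
where $P$ is the permutation.
It satisfies the Yang--Baxter equation, $\check R^\nu(0)=1$ and $\check R^\nu(u)\check R^\nu(-u)=1$.
It is entire in $\nu$ apart from the factor $1/\theta(2\nu-u)$, and it equals $-P$ at $\nu=0$.
Moreover
\begin{equation}\label{Rper}
\check R^\nu(u+\pi)=\sigma^z_2\check R^\nu(u)\sigma^z_1,\qquad
\check R^\nu(u+\pi\tau)=e^{-6i\nu}\sigma^y_2\check R^\nu(u)\sigma^y_1 .
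\end{equation}
For our chain we use
\begin{equation}\label{R}
\check R(u)=e^{4iu}\check R^\eta(u)=\frac P2\Bigl(1+\sum_a\frac{\xi_a(u+\eta)}{j_a}\,\sigma^a\otimes\sigma^a\Bigr).
\end{equation}
Let $P_-$ be the projector onto the singlet $s={\uparrow\downarrow}-{\downarrow\uparrow}$. The facts listed above give
\begin{equation}\label{Rfacts}
\check R(\eta)=-2P_-,\quad \check R(\bar u)^\dagger=\check R(-u),\quad
\check R'(0)=\frac\kappa2\sum_aJ_a(1-\sigma^a\otimes\sigma^a).
\end{equation}

\head{2. The ground state with spectral parameters}

We look for a $2^L\times2$ matrix $\Psi_L(u_1,\dots,u_L)$ whose columns at $u=0$ are the ground states.
Pauli matrices with a site index act on it from the left, and those without an index from the right.
Define
\begin{align*}
\mathcal Z_j\Psi&=(-1)^n\,\sigma^z_j\,\Psi(\dots,u_j+\pi,\dots)\,\sigma^z,\\
\mathcal Y_j\Psi&=(-1)^ne^{i\pi\tau n+i\sum_k(u_j-u_k)}\,\sigma^y_j\,\Psi(\dots,u_j+\pi\tau,\dots)\,\sigma^y .
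\end{align*}
These $2L$ operators commute. We require that
\begin{itemize}
\item[(a)] $\Psi$ is entire;
\item[(b)] $\mathcal Z_j\Psi=\mathcal Y_j\Psi=\Psi$ for all $j$;
\item[(c)] $\Psi(\dots,u_{i+1},u_i,\dots)=\check R_{i,i+1}(u_{i+1}-u_i)\,\Psi(\dots,u_i,u_{i+1},\dots)$ for $i<L$.
\end{itemize}
Inhomogeneous eigenvectors on this line were studied by Razumov and Stroganov \cite{RS} and by Zinn-Justin \cite{ZJ}.
Assuming a conjectural degree, which is essentially (a) and (b), Zinn-Justin found the recursion (\ref{rec}) below and a Pfaffian formula for the norm.
We need an unconditional statement, so we construct $\Psi$ by a symmetrization of the kind used for elliptic shuffle algebras \cite{FO}.

{\it Existence.}
Let $X$ be the matrix whose only nonzero entry is $\prod_{j<k}\theta_1(u_j-u_k|2\tau)$, placed in the row $\uparrow\dots\uparrow$ and in the column with $\sigma^z=(-1)^n$.
Then $\mathcal Z_jX=\mathcal Y_j^2X=X$.
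Hence $\Phi=\prod_j(1+\mathcal Y_j)X$ is nonzero and satisfies (a) and (b).
Like $X$, it is antisymmetric under simultaneous permutations of variables and sites.

For arbitrary $\nu$, the operators
$$(s_iF)(u)=\check R^\nu_{i,i+1}(u_i-u_{i+1})\,F(\dots,u_{i+1},u_i,\dots)$$
define an action of the symmetric group $S_L$.
By (\ref{Rper}) this action preserves the conditions
\begin{equation}\label{bnu}
\mathcal Z_jF=F,\qquad \mathcal Y_jF=e^{6i\nu(j-n-1)}F .
\end{equation}
These conditions hold for
$$F^\nu=\prod_{j<k}\frac{\theta(u_k-u_j-2\nu)}{\theta(u_k-u_j)}\;\Phi\Bigl(u_1+\frac{2\nu}L,\ u_2+\frac{4\nu}L,\ \dots,\ u_L+2\nu\Bigr).$$
Put $\Psi^\nu=\sum_{w\in S_L}wF^\nu$.

In each term, the poles of the $R$-matrices are cancelled by the numerator of $F^\nu$.
There remain possible simple poles at $u_j\equiv u_k$.
Since $\check R^\nu(0)=1$, invariance under $s_i$ makes the residue of $\Psi^\nu$ at $u_i=u_{i+1}$ equal to its own negative, so it vanishes.
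The other such poles reduce to this one by invariance and (\ref{bnu}).
Thus $\Psi^\nu$ is entire in $u$ and $\nu$.

It is not identically zero, because $\Psi^0=L!\,\Phi$.
Take its first nonzero Taylor coefficient at $\nu=\eta$ and multiply it by $\exp\bigl(-4i\sum_j(j-n-1)u_j\bigr)$.
By (\ref{R}) and (\ref{bnu}) the result satisfies (a), (b) and (c).

{\it A vanishing criterion.}
Suppose that a matrix satisfies (a) and (b), and vanishes at $u_j=u_k+\eta$ for $n\ge1$ different values $k\ne j$. Then it is zero.

Indeed, by (b) a nonzero entry has exactly $2n$ zeros in $u_j$ modulo $\pi$ and $2\pi\tau$, and their sum is $\sum_{k\ne j}u_k+{\rm const}$.
The points $u_k+\eta$ and $u_k+\eta+\pi\tau$ already supply $2n$ zeros, and for generic variables their sum is different.

{\it Uniqueness and recursion.}
Let $\Psi$ satisfy (a)--(c), and put $v^\pm=v\pm\eta/2$.
By (c) and (\ref{Rfacts}),
\begin{equation}\label{proj}
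\Psi(\dots,v^+,v^-,\dots)=-2P_-\Psi(\dots,v^-,v^+,\dots).
\end{equation}
Hence $\Psi(v^+,v^-,w_1,\dots,w_{L-2})=s\otimes W$.
At $w_1=v^--\eta=v-\pi\tau$ this is a singlet on the sites $1,2$ and also on the sites $2,3$, so it is zero.
By (b) and (c), $W$ is then divisible by $\prod_k\theta(w_k-v)$.

By (b), the quotient is doubly periodic in $v$, hence independent of $v$, and it satisfies (a)--(c) for the length $L-2$.
If the quotient is zero, then by (c) $\Psi$ vanishes at $u_1=u_k+\eta$ for every $k>1$, and so $\Psi=0$.
For $L=1$ the only solutions are the multiples of the unit matrix.
By induction the solution is unique up to a factor, and we can normalize it by $\Psi_1=1$ and
\begin{equation}\label{rec}
\Psi_L(v^+,v^-,w)=\prod_k\theta(w_k-v)\;s\otimes\Psi_{L-2}(w).
\end{equation}

The same formula holds when the pair occupies the sites $2,3$.
To see this, write $R=P\check R$.
Since $\sigma^a_2s=-\sigma^a_1s$, (\ref{R}) gives $R_{23}(t)s_{12}=R_{13}(-t-2\eta)s_{12}$.
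Therefore $R_{13}(w_1-v^+)R_{23}(w_1-v^-)s_{12}=s_{12}$, and (c) moves $w_1$ past the pair without any factor.

{\it Identification with the ground states.}
The matrix $\Psi_L$ is invariant under a simultaneous cyclic shift of variables and sites.
Indeed, the difference between $\Psi_L(u_1,\dots,u_L)$ and $\Psi_L(u_2,\dots,u_L,u_1)$, with the sites relabelled, satisfies (a), (b), and (c) for $i\ge2$.
By the recursion and induction on $L$, it vanishes at $u_2=u_3+\eta$.
It then vanishes at $u_2=u_k+\eta$ for all $2n-1\ge n$ values $k\ge3$, so it is zero.

Consequently (c) holds for all $L$ bonds of the ring.
Differentiating it at $u=0$ gives $(\partial_i-\partial_{i+1})\Psi=\check R'_{i,i+1}(0)\Psi$.
Summing over $i$ and using (\ref{Rfacts}), we find
$$H\Psi_L(0)=-\frac L2\sum_aJ_a\,\Psi_L(0).$$

Finally, by (b), a shift of all the variables by $\pi$ or by $\pi\tau$ acts on $\Psi$ by constant unitary matrices.
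By Liouville's theorem $\Psi$ is invariant under common shifts, and hence
\begin{equation}\label{par}
\Pi^a\Psi=(-1)^n\Psi\sigma^a,\qquad a=y,z .
\end{equation}
We shall see in Section 4 that $\Psi_L(0)\ne0$.
Our ground state is therefore the column of $\Psi_L(0)$ with $\sigma^z=(-1)^n$.

\head{3. The basic equation for expectation values}

Put $\Psi^*(u)=\Psi(\bar u)^\dagger$.
By (\ref{par}) there is a scalar entire function $G_L$ such that
$$\Psi_L^*\,O\,\Psi_L=G_L\cdot\bigl((-1)^n\sigma^z\bigr)^\alpha .$$
Write $Z_L$ for $G_L$ when $O=1$. Then $\langle O\rangle_L=G_L(0)/Z_L(0)$.

Denote the first $r=L-m$ variables by $y_1,\dots,y_r$.
By (c) and (\ref{Rfacts}), $G_L$ is symmetric in them.
By (b), it has period $\pi$ in $y_1$, and the shift of $y_1$ by $\pi\tau$ multiplies it by $(-1)^\alpha e^{-2i\pi\tau n-2i\sum_k(y_1-u_k)}$.
The adjoint of (\ref{proj}) reads $\Psi^*(v^+,v^-,w)P_-=-\frac12\Psi^*(v^-,v^+,w)$.
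Together with (\ref{rec}) it gives, for $r\ge2$,
$$G_L(v^+,v^-,w)=-(-1)^\alpha\prod_k\theta(w_k-v)^2\;G_{L-2}(w).$$

Stroganov's treatment of the Izergin--Korepin determinant \cite{S2} suggests multiplying by a product that turns symmetric functions into antisymmetric ones.
We put
$$\hat G_L=C_L\,G_L\prod_{j<k}\frac{\theta(u_k-u_j)}{\theta(u_k-u_j+\eta)\,\theta(u_k-u_j-\eta)},\qquad C_1=1 .$$
In each $y_i$ this function has period $\pi$, and the shift by $\pi\tau$ multiplies it by $(-1)^\alpha$.

Take the residue at $(y_1,y_2)=(v^+,v^-)$.
Each remaining variable $w$ contributes the factor
$$\frac{\theta(w-v)^2}{\theta(w-v+\frac32\eta)\,\theta(w-v-\frac32\eta)},$$
which is constant because $\frac32\eta=\pi\tau$.
So the nonzero constants $C_L$ can be chosen, independently of $O$, in such a way that
\begin{equation}\label{basic}
\operatorname*{Res}_{y_1=y_2+\eta}\hat G_L(y_1,y_2,y_3,\dots)=(-1)^\alpha\,\hat G_{L-2}(y_3,\dots).
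\end{equation}
{\bf This is the basic equation. It determines $\langle O\rangle_L$ for all $L$ up to finitely many constants.}

Divide $\hat G_L$ by $\prod(u_k-u_j)$, taken over the pairs $j<k$ of the last $m$ sites, and set these $m$ variables to zero.
Call the result $F_r(y_1,\dots,y_r)$, and put $F_r=0$ when $r+m$ is even.
The functions $F_r$ are antisymmetric and satisfy (\ref{basic}).
In the variable $y_1$ they have a zero of order at least $m$ at $0$.
Their poles, modulo periods, are at most simple at $y_i\pm\eta$ and of order at most $m$ at $\pm\eta$.

Introduce the odd functions $K_\alpha$ and the even functions $V_\alpha$:
\begin{align*}
K_0(u)&=\xi_0(u+\eta)+\xi_0(u-\eta),& V_0(u)&=\xi_0(u+\eta)-\xi_0(u-\eta),\\
K_1(u)&=-\xi_z(u+\eta)-\xi_z(u-\eta),& V_1(u)&=\xi_z(u+\eta)-\xi_z(u-\eta).
\end{align*}
We drop the index $\alpha$ when it is clear.

Sequences of antisymmetric functions of $0,1,2,\dots$ variables form an algebra under the shuffle product $\wedge$.
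Regard $K$ as the element $K(y_1-y_2)$ of degree two; the components of $e^K$ are then the Pfaffians $\Pf K(y_i-y_j)$.
The symbol $\mathbf 1$ denotes the constant function of one variable, which has degree one.

{\it First step.}
Put $\phi=F\wedge e^{-K}$.
A pole at $y_1=y_2+\eta$ can arise in two ways: both variables lie in $F$, or they are paired in the Pfaffian.
The residue of $K$ at $\eta$ is $(-1)^\alpha$, so by (\ref{basic}) the two contributions cancel.
The same holds at $y_2-\eta$ and at all translates of these points.

Hence, in each variable, $\phi$ has poles only at $\pm\eta$ modulo periods, of order at most $m$, and it has period $\pi$.
For $\alpha=1$ it changes sign under the shift by $\pi\tau$.
For $\alpha=0$ this shift adds a term independent of the shifted variable.
Functions of one variable with these properties form a space $U$ with the basis
$$K^{(l)},\ V^{(l)}\quad(0\le l<m),\qquad\text{together with }\mathbf 1\text{ when }\alpha=0 .$$
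Therefore $F=\phi\wedge e^K$, where $\phi$ belongs to the finite-dimensional exterior algebra $\Lambda U$.

{\it Second step.}
Let $\iota_l$ take the $l$-th derivative at zero in the first variable, for $0\le l<m$.
For $\alpha=0$ add the operator $\iota_*$, which takes the increment of the function when the first variable is shifted by $\pi\tau$.
These operators are anticommuting antiderivations, they all annihilate $F$, and
$$\iota(\phi\wedge e^K)=\bigl(\iota\phi+(\iota K)\wedge\phi\bigr)\wedge e^K .$$
Here $\iota_lK=\pm K^{(l)}$ and $\iota_*K=-4i\,\mathbf 1$.
These elements, together with the $V^{(l)}$, form a basis of $U$.

The component of $\phi$ of highest degree is annihilated by multiplication by each $\iota K$.
So it is the product of all the $\iota K$ and of some $\psi$ in the algebra generated by the $V^{(l)}$.
Subtract $\pm(\prod\iota)(\psi\wedge e^K)$ from $F$.
This expression is again annihilated by every $\iota$, and the subtraction lowers the degree of $\phi$.
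After finitely many steps nothing remains.
Since $\iota_*V^{(l)}=0$, we conclude that
\begin{equation}\label{sol}
F=\iota_0\cdots\iota_{m-1}\sum_I\psi_I\,\mathcal E_I,\qquad
\mathcal E_I=\begin{cases}\mathbf 1\wedge V_I\wedge e^{K_0},&\alpha=0,\\ V_I\wedge e^{K_1},&\alpha=1.\end{cases}
\end{equation}
Here $I$ runs over the subsets of $\{0,\dots,m-1\}$ with $|I|\equiv\alpha\pmod2$, $V_I$ is the ordered product of the $V^{(l)}$ with $l\in I$, and the $\psi_I$ are constants.

For $m=0$ this gives $\hat Z=\mathbf 1\wedge e^{K_0}$, a Pfaffian formula for the norm of the kind found in \cite{ZJ}.
For $O=1$ and arbitrary $m$, the sequence $F$ is therefore $\iota_0\cdots\iota_{m-1}\hat Z$, up to a factor independent of $L$.

For a sequence $E$ of antisymmetric functions, let $[E]_L$ be the value at $u=0$ of $E_L/\prod_{j<k}(u_k-u_j)$.
Divide (\ref{sol}) by its version for $O=1$ and let the $y_i$ tend to zero.
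After absorbing the constant factor into $\psi_I$, we arrive at the following result.

\medskip\noindent
{\bf Theorem 1. There are constants $\psi_I$, independent of $L$, such that for all odd $L\ge m$}
\begin{equation}\label{main}
\langle O\rangle_L=\sum_I\psi_I\,B_I(L),\qquad B_I(L)=\frac{[\mathcal E_I]_L}{[\mathbf 1\wedge e^{K_0}]_L}.
\end{equation}

This structure is akin to the hidden Grassmann structure of the XXZ chain, found by Boos, Jimbo, Miwa, Smirnov and Takeyama \cite{BJMST}.
The same authors proposed a factorized form of the eight-vertex correlation functions \cite{BJMST2}.
Neither work is used here.

\head{4. The limit of an infinite chain}

Inserting the shifts $\pm\eta$ into (\ref{four}) gives
$$K_\alpha=4\sum_{k\ge1}c^\alpha_k\sin2ku,\qquad
V_\alpha=-2i+4i(-1)^\alpha\sum_{k\ge1}v^\alpha_k\cos2ku,$$
where
$$c^0_k=\frac{\cosh k\epsilon}{\sinh3k\epsilon},\quad
c^1_k=\frac{\sinh k\epsilon}{\cosh3k\epsilon},\quad
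v^0_k=\frac{\sinh k\epsilon}{\sinh3k\epsilon},\quad
v^1_k=\frac{\cosh k\epsilon}{\cosh3k\epsilon}.$$
All these numbers are positive and behave as $e^{-2k\epsilon}$ for large $k$.
Expanding the kernel in a Fourier series is the device that turns the Izergin--Korepin determinant into a discrete matrix model \cite{ZJ0}.
Here we shall need no asymptotic analysis beyond the completeness of polynomials.

The number $[f_1\wedge\dots\wedge f_L]_L$ is the determinant of the Taylor coefficients of the $f_i$ of orders $0,\dots,2n$.
Also $K=\sum_kc_k\,(4\sin2ku)\wedge(\cos2ku)$ pairs odd orders with even ones.
Therefore
$$[\mathbf 1\wedge e^{K_\alpha}]_L=b_nD^\alpha_n,\qquad
D^\alpha_n=\det\Bigl(\sum_{k\ge1}c^\alpha_k\,k^{2i+2j+3}\Bigr)_{0\le i,j<n}>0,$$
with a constant $b_n\ne0$ that does not depend on the sequence $c_k$.
In particular $Z_L(0)\ne0$, as promised.

Let $\mathcal H_\alpha$ be the Hilbert space of sequences with the scalar product $(p,q)=\sum_{k\ge1}k^3c^\alpha_k\,\overline{p_k}\,q_k$.
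Let $E_n$ be the orthogonal projector onto the polynomials in $k^2$ of degree less than $n$.
The even extension of the weight to $\mathbb Z$ decays exponentially, so polynomials are dense, and {\it $E_n\to1$ strongly}.
This has three consequences.

{\it (i) The ratio of determinants.}
Let $t$ be multiplication by $t_k=c^1_k/c^0_k=\tanh k\epsilon\,\tanh3k\epsilon$ in $\mathcal H_0$.
Then $D^1_n/D^0_n=\det\bigl(1+E_n(t-1)E_n\bigr)$.
The operator $t-1$ is of trace class, so $E_n(t-1)E_n$ converges to it in trace norm. Hence
\begin{equation}\label{lim1}
D^1_n/D^0_n\to\prod_{k\ge1}t_k=T(\epsilon)\,T(3\epsilon).
\end{equation}

{\it (ii) One insertion.}
Let $f=4\sum_{k\ge1}f_k\sin2ku$ and $g=g_0+\sum_{k\ge1}g_k\cos2ku$ be an odd and an even derivative of $V$.
Then the sequences $f_k/c_k$ and $g_k/c_k$ grow at most polynomially, and so belong to $\mathcal H_\alpha$.
Put
$$\mu_n(\,\cdot\,)=[\,\cdot\wedge e^K]_L\big/[\mathbf 1\wedge e^K]_L .$$
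In the space of Taylor polynomials of degree at most $2n$, the bivector $K$ has rank $2n$ and spans a hyperplane $W_0$.
The functional $\mu_n$ is the one that vanishes on $W_0$ and equals one on $\mathbf 1$.

The hyperplane $W_0$ is spanned by the odd polynomials and by the functions $\sum_kc_kk^{2i+1}\cos2ku$, $0\le i<n$.
So $\mu_n(f)=0$ and
\begin{equation}\label{mu}
\mu_n(g)=g_0+\sum_{k\ge1}g_k\,p_n(k),\qquad p_n=1-k^2E_n(k^{-2}).
\end{equation}
Indeed, $p_n$ is a polynomial of degree at most $n$ in $k^2$ with $p_n(0)=1$, and it satisfies $\sum_kc_kk^{2i+1}p_n(k)=0$ for $i<n$.
The sum in (\ref{mu}) is the scalar product of $(1-E_n)k^{-2}$ with $g_k/(kc_k)$. Therefore
\begin{equation}\label{lim2}
\mu_n(V^{(l)})\to-2i\,\delta_{l0}.
\end{equation}

{\it (iii) Two insertions.}
Put
$$\Omega_n(f,g)=[\mathbf 1\wedge f\wedge g\wedge e^K]_L\big/[\mathbf 1\wedge e^K]_L .$$
This vanishes for two functions of the same parity.
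For $f$ odd and $g$ even, adding a multiple of $f\wedge g$ to $K$ changes the Hankel matrix by a matrix of rank one.
The derivative of the determinant gives
$$\Omega_n(f,g)=\sum_{k\ge1}k^3c_k\,\Bigl(E_n\frac{f}{k^2c}\Bigr)_k\,\frac{g_k}{kc_k}\ \longrightarrow\ \sum_{k\ge1}\frac{f_kg_k}{c_k}.$$
It follows that
\begin{equation}\label{lim3}
\Omega_n(V^{(l)},V^{(l')})\to(-1)^l\,W_\alpha^{(l+l')}(0),\qquad
W_\alpha(u)=-4\sum_{k\ge1}\frac{(v^\alpha_k)^2}{c^\alpha_k}\sin2ku .
\end{equation}
This series can be summed. One checks the elementary identity
$$-(v^\alpha_k)^2/c^\alpha_k=\tanh3k\epsilon-\coth3k\epsilon+c^\alpha_k-2c^{1-\alpha}_k ,$$
and then (\ref{four}) gives
\begin{equation}\label{W}
W_\alpha=2(\xi_z-\xi_0)+K_\alpha-2K_{1-\alpha}.
\end{equation}

Now write each $V^{(l)}$ as $\mu_n(V^{(l)})\,\mathbf 1$ plus an element of $W_0$, and apply the Pfaffian form of Wick's theorem in $W_0$.
With $\Omega_I=\bigl(\Omega_n(V^{(l)},V^{(l')})\bigr)_{l,l'\in I}$ and $I=\{l_1<l_2<\dots\}$, we get
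\begin{equation}\label{pf}
B_I(L)=\begin{cases}\Pf\Omega_I,&\alpha=0,\\[2pt]
\dfrac{D^1_n}{D^0_n}\displaystyle\sum_j(-1)^{j-1}\mu_n(V^{(l_j)})\,\Pf\Omega_{I\setminus l_j},&\alpha=1.\end{cases}
\end{equation}
These Pfaffians have order at most $m$.
By (\ref{lim1}), (\ref{lim2}) and (\ref{lim3}), {\bf every $\langle O\rangle_L$ has a limit $\langle O\rangle_\infty$ as $L\to\infty$.}

\head{5. The Baxter--Kelland formula}

Baxter and Kelland \cite{BK} conjectured that the spontaneous polarization of the eight-vertex model is
$$\prod_{k\ge1}\Bigl(\frac{1+q^k}{1-q^k}\cdot\frac{1-x^{2k}}{1+x^{2k}}\Bigr)^2 ,$$
where $q$ and $x$ parametrize the couplings.
Jimbo, Miwa and Nakayashiki \cite{JMN} derived this formula from corner transfer matrices, under assumptions of convergence and analyticity.
On our line $x=e^{-\epsilon}$ and $q=x^6$, so the product is the number $M$ of (\ref{M}).

Fendley and Hagendorf \cite{FH} computed $\langle\sigma^z\rangle_L$ for short odd chains.
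They observed that the first coefficients of its expansion in $1/\zeta$ do not depend on $L$, and conjectured that the limit is the square root in (\ref{M}).
I know of no earlier proof.

Take $O=\sigma^z$, so that $m=\alpha=1$.
The sum (\ref{main}) has the single term $I=\{0\}$.
For $L=1$ we have $\langle\sigma^z\rangle_1=1$ and $B_{\{0\}}(1)=V_1(0)=2j_z$. Hence
\begin{equation}\label{ML}
\langle\sigma^z\rangle_L=\frac1{2j_z}\,\frac{D^1_n}{D^0_n}\,\mu_n(V_1).
\end{equation}
By (\ref{lim1}), (\ref{lim2}) and (\ref{jz}), this tends to $T(\epsilon)T(3\epsilon)/(ij_z)=T(\epsilon)^2/T(3\epsilon)^2$.

\medskip\noindent
{\bf Theorem 2. For every $\zeta>3$,}
$$\lim_{L\to\infty}\langle\sigma^z\rangle_L=\prod_{3\,\nmid\,k}\tanh^2k\epsilon=\sqrt{\frac{\zeta^2-9}{\zeta^2-1}} .$$

In particular, the limit vanishes at the critical point with the exponent $1/2$.

The stability of the expansion also follows.
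For an $n$-element set $S$ of positive integers, put
$$w_\alpha(S)=\prod_{k\in S}k^3c^\alpha_k\prod_{j,k\in S,\ j<k}(k^2-j^2)^2 .$$
Apply Heine's formulas for Hankel determinants and orthogonal polynomials to (\ref{ML}). This gives
$$\langle\sigma^z\rangle_L=
\frac{\sum_Sw_1(S)\sum_{k\in\mathbb Z}v^1_k\prod_{j\in S}(1-k^2/j^2)}{\sum_Sw_0(S)\ \sum_{k\in\mathbb Z}v^1_k}.$$
Let $\epsilon\to\infty$ with $n$ fixed, so that $e^{-2\epsilon}\sim\zeta^{-2}$.
The sets $S$ whose smallest missing element is $k_0\le n+1$ have relative weight $O(\zeta^{-2(n+1-k_0)})$.
For these sets, $\prod_{k\in S}t_k$ differs from $\prod_{k\ge1}t_k$, and the inner sum differs from $1$, by $O(\zeta^{-2k_0})$.
Hence
$$\langle\sigma^z\rangle_L=M+O(\zeta^{-L-1}),\qquad\zeta\to\infty .$$

The scope of Theorem 2 should be kept in mind.
It concerns the limit of the periodic ground states, which is the quantity considered in \cite{FH}.
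That limit is a translation invariant ground state of the infinite chain with magnetization $M$, so the spin-flip symmetry is broken for all $\zeta>3$.
One can also define the spontaneous magnetization by a field tending to zero, and the theorem shows that this quantity is at least $M$.
I do not prove the opposite inequality, and I prove nothing about couplings off the line.

\head{6. Rationality of all local correlation functions}

Until now, exact results for the correlation functions on this line, other than the magnetization conjecture, concerned nearest neighbours.
Hagendorf and Rosengren \cite{HR} expressed those through a solution of the Painlev\'e VI equation, and found that their limits are rational in $\zeta$.
We now treat an arbitrary operator.

Call a germ at $u=0$ {\it rational} if its Laurent coefficient of $u^l$ lies in $\kappa^{l+1}\mathbb Q[\zeta]$ for all $l$.
The equations $\xi_a'=-\xi_b\xi_c$ and $\xi_a^2-\xi_b^2=j_a^2-j_b^2$ show that $\xi_a(u)$ and $\xi_a(u\pm\eta)$ are rational.
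So are $K_1$ and $V_1$.

Since $\xi_0'=C-\xi_z^2$ with a constant $C$, the germs $\xi_0(u)-Cu$ and $K_0-2Cu$ are rational, and $V_0$ is rational up to an additive constant.
The linear term of $K_0$ is a multiple of $u\wedge\mathbf 1$.
Both it and the constant in $V_0$ disappear after multiplication by $\mathbf 1$.
Counting powers of $\kappa$, we find
$$B_I(L)\in\kappa^{d(I)}\,\mathbb Q(\zeta),\qquad d(I)=\sum_{l\in I}(l+1)-\lfloor|I|/2\rfloor .$$

Next consider the limits.
By (\ref{W}), $W_0$ is rational, because the linear terms cancel.
So for $\alpha=0$, (\ref{pf}) and (\ref{lim3}) give $B_I(\infty)\in\kappa^{d(I)}\mathbb Q[\zeta]$.

For $\alpha=1$, (\ref{lim2}) shows that $B_I(\infty)=0$ unless $0\in I$. In the latter case
$$B_I(\infty)=2j_zM\,\Pf\bigl((-1)^lW_1^{(l+l')}(0)\bigr)_{l,l'\in I\setminus0}.$$
The germ $W_1$ is odd, and is rational up to a linear term.
That term does not enter, since $l+l'\ge2$.
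Thus in both cases
\begin{equation}\label{Binf}
B_I(\infty)\in\kappa^{d(I)}M^\alpha\,\mathbb Q[\zeta].
\end{equation}

It remains to deal with the constants $\psi_I$.
Each $\langle O\rangle_L$ is a rational function of $\zeta$ with rational coefficients, because the ground state spans the kernel of a matrix over $\mathbb Q[\zeta]$.
So the equations (\ref{main}), for all $L$, form a linear system over $\mathbb Q(\zeta)$ for the finitely many unknowns $\kappa^{d(I)}\psi_I$.

By Theorem 1 this system has a complex solution when $\zeta>3$ is transcendental.
Therefore it has a solution in the field of rational functions $\mathbb Q(\zeta)$.
With this solution, (\ref{main}) holds for all $L$ and all $\zeta>3$ outside a finite set of poles.
Letting $L\to\infty$ and using (\ref{Binf}), we find that $\langle O\rangle_\infty/M^\alpha$ is a rational function outside this set.

The exceptional points are covered by continuity.
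Each $\Psi_L$ is continuous in $\epsilon$, by its uniqueness and Montel's theorem.
The constants $\psi_I$ of Section 3 are obtained from finitely many $\Psi_L$ by continuous operations, so they are continuous, and so are the $B_I(\infty)$.

\medskip\noindent
{\bf Theorem 3. Let $O$ be any finite product of Pauli matrices that commutes with $\Pi^z$. There is a rational function $R_O$ with rational coefficients such that, for all $\zeta>3$,}
$$\langle O\rangle_\infty=\begin{cases}R_O(\zeta),&\text{if $O$ commutes with }\Pi^y,\\[2pt]
R_O(\zeta)\sqrt{\dfrac{\zeta^2-9}{\zeta^2-1}},&\text{if $O$ anticommutes with }\Pi^y.\end{cases}$$

As an illustration take $m=3$ and $\alpha=0$.
The sets that contribute are $\emptyset$, $\{0,1\}$ and $\{1,2\}$.
Put
$$\mathsf a_L=\frac{B_{\{0,1\}}(L)}{B_{\{0,1\}}(3)},\qquad
\mathsf b_L=\frac{B_{\{1,2\}}(L)}{B_{\{1,2\}}(3)}.$$
The ground states with $L=3,5,7$ fix the three constants in (\ref{main}). For all odd $L\ge3$ one obtains
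\begin{align*}
\langle\sigma^z_1\sigma^z_2\rangle_L&=1-\frac{4\mathsf a_L}{\zeta^2+3},\\
\langle\sigma^z_1\sigma^z_3\rangle_L&=1-\frac{4\mathsf a_L}{\zeta^2+3}+\frac{\zeta^2+3}{\zeta^2-1}\,(\mathsf b_L-1).
\end{align*}
Formulas (\ref{lim3}) and (\ref{W}) give
$$\mathsf a_\infty=\frac{\zeta^4-9}{(\zeta^2-1)^2},\qquad
\mathsf b_\infty=1-\frac{4(\zeta^4-5\zeta^2+3)}{(\zeta^2+3)(\zeta^2-1)^2}.$$
Therefore
$$\langle\sigma^z_1\sigma^z_2\rangle_\infty=1-\frac{4(\zeta^2-3)}{(\zeta^2-1)^2},\qquad
\langle\sigma^z_1\sigma^z_3\rangle_\infty=1-\frac{4(2\zeta^4-9\zeta^2+6)}{(\zeta^2-1)^3}.$$
The first formula agrees with \cite{HR}, and I believe the second to be new.
As $\zeta\to3$ they tend to $5/8$ and $41/128$.
Up to sign conventions, these are the known transverse correlations of the critical XXZ chain \cite{SS}.

\end{document}
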